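\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Minimal metrics and Lipschitz manifolds without Lie structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
A minimal metric gives a topological group a canonical local Lipschitz geometry. We show that Hilbert's fifth problem has a negative answer for this geometry. There is a connected abelian Polish group whose minimal metric is locally bi-Lipschitz to $L^1$, but which has no non-trivial local homomorphism to or from any Banach--Lie group. There is also a closed subgroup of $L^1$ that contains no line and is globally bi-Lipschitz to $L^1$.

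In addition, we characterise the groups admitting a minimal metric without reference to metrics. It follows that they form a Borel class, which answers a question of C. Rosendal.
\end{abstract}

\maketitle

This note asks how much Lie theory can be recovered from the Lipschitz geometry of a topological group. For the question to make sense, the geometry has to be determined by the group, and C. Rosendal \cite{minimal} isolated the following way of ensuring this. All groups are assumed to be Hausdorff.

\begin{defi}
A compatible left-invariant metric $d$ on a topological group $G$ is {\em minimal} if, for each compatible left-invariant metric $\partial$, there is a constant $K$ with $d\leqslant K\cdot\partial$ on some identity neighbourhood. It is {\em maximal} if, for each such $\partial$, there is a $K$ with $\partial\leqslant K\cdot d+K$ on all of $G$.
\end{defi}

Two minimal metrics are locally bi-Lipschitz equivalent, and two metrics that are both minimal and maximal are globally so. Minimality can be tested on the powers of single elements.

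\begin{thm}[C. Rosendal \cite{minimal}]\label{rosendal}
For a compatible left-invariant metric $d$ on $G$, the following are equivalent.
\begin{enumerate}
\item $d$ is minimal,
\item for some open $U\ni 1$, we have $d(g,1)\leqslant 1/n$ whenever $g,g^2,\ldots,g^n\in U$,
\item for some $\eps>0$ and $K$, we have $n\cdot d(g,1)\leqslant K\cdot d(g^n,1)$ whenever $d(g,1)\leqslant \eps/n$.
\end{enumerate}
\end{thm}

Condition (3) goes back to A. Gleason's work on Hilbert's fifth problem \cite{gleason}. A locally compact group has a minimal metric exactly when it is a Lie group (see \cite{tao,survey}). Beyond local compactness, H. Ando, M. Doucha and Y. Matsuzawa \cite{ADM} showed that connected Banach--Lie groups have minimal metrics, and these pass to subgroups. In the converse direction, it is proved in \cite{minimal} that a completely metrisable group with a minimal metric and enough squares is locally covered by one-parameter subgroups.

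Two questions thus arise. Is a group with a minimal metric always locally a subgroup of a Banach--Lie group? And, in the spirit of Hilbert's problem, is it a Lie group if its minimal metric is locally bi-Lipschitz to a Banach space? Our main result answers both with a single abelian group.

By a {\em local homomorphism}, we understand a continuous map $\phi$, defined on an identity neighbourhood $V$, with $\phi(gh)=\phi(g)\phi(h)$ whenever $g,h,gh\in V$. It is {\em trivial} if it is constant near the identity. We write $L^1$ for the real Banach space $L^1[0,1]$.

\begin{thm}\label{main}
There is a connected abelian Polish group $G$ with a minimal metric $d$ such that
\begin{enumerate}
\item some identity neighbourhood of $(G,d)$ is bi-Lipschitz homeomorphic to an open subset of $L^1$,
\item every local homomorphism from $G$ to a Banach--Lie group is trivial,
\item $G$ has no non-trivial one-parameter subgroup, and hence every local homomorphism from a Banach--Lie group to $G$ is trivial.
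\end{enumerate}
\end{thm}

So $G$ is a Lipschitz Banach manifold in a canonical way, with Lipschitz group operations. Being abelian, it also satisfies the commutator estimate in the definition of a Gleason metric \cite{tao}. It is essential that condition (3) of Theorem \ref{rosendal} is only local. If an abelian group satisfies it for all $g$ and $n$, then $\lim_n d(ng,0)/n$ is an equivalent homogeneous length function and the group embeds into a Banach space (see \cite{polymath}).

On the way to Theorem \ref{main}, we shall see that even the global geometry fails to detect a Lie structure.

\begin{thm}\label{global}
There is a closed additive subgroup $\Lambda$ of $L^1$ that is bi-Lipschitz homeomorphic to $L^1$ and has no non-trivial one-parameter subgroup. Its norm metric is both minimal and maximal.
\end{thm}

Let us compare this with earlier work. The purely topological form of Hilbert's problem has long been known to fail in infinite dimensions, since groups of measurable functions are homeomorphic to Hilbert space \cite{BP,keesling}. The integer-valued functions in $L^p$ are the standard example of a connected closed subgroup containing no line (see \cite{ADG} for such groups). P. Enflo \cite{enflo} therefore studied groups that are uniformly homeomorphic to Banach spaces and obtained positive results under geometric assumptions on the model space; see \cite[Chapter 17]{BL} and, for the non-commutative case, \cite{doucha}. W. Banaszczyk \cite{banaszczyk} constructed abelian Banach--Lie groups without characters, but these are locally isomorphic to Banach spaces. Finally, it was recently announced that the Lipschitz structure of a separable Banach space does not determine its linear structure \cite{openai}. Theorem \ref{global}, which is independent of that result, shows that a group with the Lipschitz structure of a Banach space need not have any linear structure.

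Our third result concerns the existence of minimal metrics. In \cite{minimal}, Rosendal asks for a description that does not quantify over metrics and, specifically, whether the Polish groups having one form a Borel class. For an identity neighbourhood $U$, put
$$
U_n=\{g\mid g,g^2,\ldots,g^n\in U\}.
$$
The group is {\em uniformly NSS} if, for some $U$, the sets $U_n$ form a neighbourhood basis at the identity.

\begin{thm}\label{existence}
A topological group admits a minimal metric if and only if it is uniformly NSS and, for every identity neighbourhood $U$, there is an identity neighbourhood $V$ such that
\begin{equation}\label{trap}
\frac1{n_1}+\ldots+\frac1{n_k}\leqslant 1\quad\Rightarrow\quad V_{n_1}V_{n_2}\cdots V_{n_k}\subseteq U.
\end{equation}
\end{thm}

\begin{cor}\label{borel}
Let $\Gamma$ be a Polish group. The closed subgroups of $\Gamma$ that admit a minimal metric form a Borel set in the Effros Borel structure.
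\end{cor}

One natural question is not settled here. It concerns groups with many squares and is stated as Problem \ref{open} at the end of the note.

We begin with a metric form of A. Pe\l czy\'nski's decomposition method \cite{pelczynski}. Products of pointed metric spaces carry the sum metric, and $\ell^1(Y)$ denotes the space of sequences in $Y$ whose distances to the base point are summable. Write $Y\approx Z$ if there is a bi-Lipschitz bijection preserving base points, and $Y\approx_0Z$ if there is one between neighbourhoods of the base points. Both relations are preserved by products and by $\ell^1(\cdot)$. Recall that all separable $L^1$-spaces over non-zero atomless measures are linearly isometric. In particular, $L^1\approx L^1\times L^1\approx\ell^1(L^1)$.

\begin{lemma}\label{decomposition}
If $Y\times M\approx L^1$ and $Y\approx L^1\times N$, then $Y\approx L^1$. The same holds for $\approx_0$.
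\end{lemma}

\begin{proof}
We have
$$
L^1\approx\ell^1(Y)\times\ell^1(M)\approx Y\times\ell^1(Y)\times\ell^1(M)\approx Y\times L^1,
$$
while $Y\approx L^1\times L^1\times N\approx L^1\times Y$.
\end{proof}

The product decompositions will come from Lipschitz sections of quotient maps, as in the example of I. Aharoni and J. Lindenstrauss \cite{AL}. To obtain these, we use randomised rounding. If $u$ is uniformly distributed in $[0,1]$ and independent of $f$, then $\lfloor f+u\rfloor$ is integer-valued and depends isometrically on $f$. The obstacle is that no $u$ is independent of all $f$. We therefore cut $f$ into pieces depending on finitely many coordinates each, by a decomposition that preserves integrality, and we renorm so that this decomposition is bounded. The new norm is of the kind used for approximation spaces \cite{pietsch}.

Let $\Omega=[0,1]^{\N}$ with the product measure, and fix a measure-preserving map $\tau\colon[0,1]\to\Omega$. Let $(\Sigma,m)$ be a countable disjoint union of {\em layers}. Each layer is a product of finitely many copies of $\Omega$, at least one, with a finite probability space, and carries a positive multiple of the product measure. For $j\geqslant 0$, define the following.
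\begin{itemize}
\item $\F_j$ is the $\sigma$-algebra generated by the layers, the finite factors and the first $j$ coordinates of every copy of $\Omega$.
\item $u_{j+1}\colon\Sigma\to[0,1]$ is the $(j+1)$st coordinate of the first copy of $\Omega$. On each layer, it is uniformly distributed and independent of $\F_j$.
\item $\pi_j\colon\Sigma\to\Sigma$ is the measure-preserving map that fixes the finite factors and acts on every copy of $\Omega$ by $\omega\mapsto(\omega_1,\ldots,\omega_j,\tau(\omega_{j+1}))$.
\end{itemize}

Let $L=L^1(\Sigma,m)$, with norm $\norm\cdot$, and let $L_j$ be its subspace of $\F_j$-measurable functions. Then $P_jf=f\circ\pi_j$ defines a linear isometry of $L$ into $L_{j+1}$ that is the identity on $L_j$. As $\bigcup_jL_j$ is dense, $P_jf\to f$ for every $f\in L$. So, setting $P_{-1}=0$ and $\Delta_j=P_j-P_{j-1}$, we have
$$
f=\sum_{j\geqslant 0}\Delta_jf,\qquad \Delta_jf\in L_{j+1}.
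$$
Unlike martingale differences, the $\Delta_jf$ are integer-valued when $f$ is. Define
$$
\tn f=\sum_{j\geqslant0}2^j\norm{\Delta_jf},\qquad X=\{f\in L\mid\tn f<\infty\},
$$
and let $\Lambda(\Sigma)$ be the subgroup of integer-valued elements of $X$. Since $\Delta_j$ vanishes on $L_k$ for $j>k$,
\begin{equation}\label{level}
\norm f\leqslant\tn f\ \text{ for } f\in X,\qquad \tn f\leqslant 2^{k+2}\norm f\ \text{ for } f\in L_k.
\end{equation}

Let $W$ be the Banach space of sequences $(f_j)_{j\geqslant0}$ with $f_j\in L_{j+1}$ and norm $\sum_j2^j\norm{f_j}$. It is linearly isometric to $L^1$. The map $\Delta=(\Delta_j)_j$ embeds $X$ isometrically into $W$ and, by (\ref{level}), summation is a left inverse $W\to X$ of norm at most $8$. Thus $X$ is a Banach space, isometric to a complemented subspace of $W$, and $\Lambda(\Sigma)$ is closed in $X$. Moreover, $P_kf\to f$ in $X$ for every $f\in X$.

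\begin{lemma}\label{rounding}
The formula
$$
R\big((f_j)_j\big)=\sum_{j\geqslant0}\lfloor f_j+u_{j+2}\rfloor
$$
defines a $16$-Lipschitz map $R\colon W\to\Lambda(\Sigma)$ with $R(0)=0$. For $w\in W$ and $y\in\Lambda(\Sigma)$, it satisfies $R(w+\Delta y)=R(w)+y$. Furthermore, $\Lambda(\Sigma)\approx L^1$.
\end{lemma}

\begin{proof}
For $t\in\R$, we have $\int_0^1\lfloor t+u\rfloor\,du=t$. As the integer part is monotone, it follows that
$$
\norm{\lfloor f+u_{j+2}\rfloor-\lfloor f'+u_{j+2}\rfloor}=\norm{f-f'}\qquad\text{for } f,f'\in L_{j+1}.
$$
These functions lie in $L_{j+2}$, so (\ref{level}) gives both the convergence of the series and the Lipschitz bound. The identity for $R(w+\Delta y)$ holds because each $\Delta_jy$ is integer-valued and $\sum_j\Delta_jy=y$.

Write $\Lambda=\Lambda(\Sigma)$ and $r=R\circ\Delta$. Then $r\colon X\to\Lambda$ is Lipschitz and $r(f+y)=r(f)+y$ for $y\in\Lambda$. So $f\mapsto(r(f),f-r(f))$ is a bi-Lipschitz bijection of $X$ with $\Lambda\times r^{-1}(0)$, whose inverse is addition. As $X$ is complemented in $W$, we get $\Lambda\times M\approx L^1$ for some $M$.

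On the other hand, conditional expectation with respect to $\F_1$ is a Lipschitz homomorphism $E\colon\Lambda\to L_1$, and $f\mapsto\lfloor f+u_2\rfloor$ is a Lipschitz section for it. Hence $\Lambda\approx L_1\times\ker E\approx L^1\times\ker E$, and Lemma \ref{decomposition} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $\Lambda=\Lambda(\Omega)$, viewed as a closed subgroup of $W$. By Lemma \ref{rounding}, $\Lambda\approx L^1$. A non-zero integer-valued function is not divisible by all integers, so there are no non-trivial one-parameter subgroups. The metric is minimal by Theorem \ref{rosendal}, as $\tn{nx}=n\tn x$. Finally, since $\Lambda\approx L^1$, for every $\eps>0$ there is a $K$ such that each $x\in\Lambda$ is a sum of at most $K\tn x+1$ elements of norm less than $\eps$. This implies maximality.
\end{proof}

We now turn to Theorem \ref{main}. Fix $D=100$. For a probability space $S$, let $S^*=(S\times\{-1,1\})^D$ with the product probability, where the signs are uniform. Write its points as $(s_1,\eps_1,\ldots,s_D,\eps_D)$, and define $B\colon L^1(S)\to L^1(S^*)$ by
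$$
By=\sum_{k=1}^D\eps_k\,y(s_k).
$$
We use $\norm\cdot_1$ and $\norm\cdot_2$ for norms with respect to probability measures. Thus
$$
\norm{By}_1\leqslant D\norm y_1,\qquad\norm{By}_2=\sqrt D\,\norm y_2.
$$

The group $G$ is obtained by identifying $Dy$ with $By$. If $y$ has small support, the terms of $By$ rarely overlap, so no cancellation occurs and the metric remains minimal. This is the unique neighbour phenomenon behind expander codes \cite{SS}. When the identification is iterated, however, the law of large numbers takes over and forces every homomorphism into a Banach space to vanish.

From now on, $\Sigma$ has the layers
$$
\Omega_0=\Omega,\qquad\Omega_{i+1}=\Omega_i^*,
$$
where $m$ equals $8^i$ times the probability measure on $\Omega_i$. We put $\Lambda=\Lambda(\Sigma)$ and write $f^{(i)}$ for the restriction of $f$ to $\Omega_i$. So $\norm f=\sum_i8^i\norm{f^{(i)}}_1$. Define $T\colon L\to L$ by
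$$
(Ty)^{(0)}=-Dy^{(0)},\qquad (Ty)^{(i+1)}=By^{(i)}-Dy^{(i+1)}.
$$
Then $\norm T\leqslant 9D$. Also, $T$ preserves integrality and the spaces $L_j$, and commutes with the $P_j$. Hence $T$ is bounded on $X$ and $T\Lambda\subseteq\Lambda$.

\begin{lemma}\label{expansion}
Suppose that $y\in L$ is integer-valued and $\norm{Ty}\leqslant\frac12$.
\begin{enumerate}
\item $\norm y\leqslant\norm{Ty}/D$.
\item If $Ty=nx-e$, where $n\geqslant1$ and $x\in L$ is integer-valued, and $y'=\lfloor y/n+\frac12\rfloor$, then $\norm{x-Ty'}\leqslant10\norm e/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\norm{y^{(0)}}_1=\norm{(Ty)^{(0)}}_1/D$ and $\norm{y^{(i+1)}}_1\leqslant\norm{y^{(i)}}_1+\norm{(Ty)^{(i+1)}}_1/D$. Hence $\norm{y^{(i)}}_1\leqslant\frac1{2D}$ for all $i$. As $y$ is integer-valued, the support of $y^{(i)}$ has probability at most $\frac1{2D}$.

Let $f$ be a real multiple of $y$, and let $\nu$ be either $|\cdot|$ or $\dist(\cdot,\Z)$. Integrating only over the points of $\Omega_i^*$ for which exactly one $s_k$ lies in the support of $y^{(i)}$, we find that
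$$
\norm{\nu(Bf^{(i)})}_1\geqslant D\Big(1-\frac1{2D}\Big)^{D-1}\norm{\nu(f^{(i)})}_1\geqslant\frac D2\norm{\nu(f^{(i)})}_1.
$$
Since $\nu$ is even and subadditive, it follows that
\begin{equation}\label{lossless}
\norm{\nu(Tf)}\geqslant\sum_{i\geqslant0}8^{i+1}\Big(\frac D2\norm{\nu(f^{(i)})}_1-D\norm{\nu(f^{(i+1)})}_1\Big)\geqslant D\norm{\nu(f)}.
\end{equation}
Taking $f=y$ and $\nu=|\cdot|$ gives (1). For (2), take $f=y/n$ and $\nu=\dist(\cdot,\Z)$. Then $\nu(Tf)=\nu(x-e/n)\leqslant|e|/n$, whence $\norm{f-y'}\leqslant\frac{\norm e}{nD}$. It remains to note that $x-Ty'=T(f-y')+e/n$.
\end{proof}

Applying (1) to each $\Delta_jy$, we obtain, for $y\in\Lambda$,
\begin{equation}\label{closed}
\tn{Ty}\leqslant\tfrac12\quad\Rightarrow\quad\tn y\leqslant\tn{Ty}/D.
\end{equation}
In particular, $T\Lambda$ is complete and thus closed in $\Lambda$. We let
$$
G=\Lambda/T\Lambda,\qquad |g|=\inf\{\tn x\mid x\in g\},\qquad d(g,h)=|g-h|.
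$$
By Lemma \ref{rounding}, $G$ is a connected abelian Polish group, and $d$ is a compatible invariant metric on it.

To see that $G$ is a manifold, we need a local Lipschitz section of $\Lambda\to G$. The main step is to recover $y$ from $By$ with a Lipschitz constant of order $1/D$. No linear map can do this, but integrality allows a non-linear one.

\begin{lemma}\label{decoder}
There is $0<\delta\leqslant1$ with the following property. For every probability space $S$, there is a $\frac4D$-Lipschitz map $Y$ from the closed $\delta$-ball of $L^1(S^*)$ to $L^1(S)$ such that $Y(0)=0$ and
$$
Y(z+By)=Y(z)+y
$$
whenever $y\in L^1(S)$ is integer-valued and both $z$ and $z+By$ lie in the ball.
\end{lemma}

\begin{proof}
For $z\in L^1(S^*)$, let $E_kz\in L^1(S)$ be obtained by integrating out all variables except $s_k$. For measurable $a\colon S\to[0,1]$, put
$$
\ell_az=\frac1D\sum_{k=1}^DE_k\Big(\eps_k\,z\prod_{j\neq k}a(s_j)\Big),\qquad Hz=\frac1D\sum_{k=1}^DE_k|z|.
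$$
Then $|\ell_az|\leqslant Hz$ and $\norm{Hz}_1=\norm z_1$. By the independence of the signs, $\ell_aBy=(\int a)^{D-1}y$. We also have
\begin{equation}\label{two}
\int_{\{a=0\}}|\ell_az|\leqslant\frac{\norm z_1}D,\qquad\quad\norm{\ell_az-\ell_{a'}z}_1\leqslant D\int|a-a'|\cdot Hz.
\end{equation}
For the first estimate, observe that, at each point of $S^*$, at most one $k$ satisfies both $a(s_k)=0$ and $\prod_{j\neq k}a(s_j)\neq0$. The second holds because the two products differ by at most $\sum_j|a-a'|(s_j)$.

Let $\eta=\frac1{2D^2(D+2)}$ and $\psi(t)=\min\big\{1,\eta\log^+\frac1{8t}\big\}$, with $\psi(0)=1$. Then $\psi$ is Lipschitz on $[0,\infty)$, vanishes on $[\frac18,\infty)$ and satisfies
\begin{equation}\label{log}
\min\{t,t'\}\cdot|\psi(t)-\psi(t')|\leqslant\eta\,|t-t'|.
\end{equation}
Fix also a $2$-Lipschitz function $\varphi\colon\R\to\R$ that vanishes on $[-\frac14,\frac14]$ and satisfies $\varphi(t+1)=\varphi(t)+1$. Given $z\in L^1(S^*)$, define in turn
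\begin{gather*}
w=z-B\ell_1z,\qquad b=Hw+\dist(\ell_1z,\Z),\qquad a=\psi\circ b,\\
q=\ell_1z+\ell_aw,\qquad Y(z)=\varphi\circ q.
\end{gather*}
Clearly $Y(0)=0$. If $y$ is integer-valued, replacing $z$ by $z+By$ leaves $w$, $b$ and $a$ unchanged and adds $y$ to $q$. So $Y(z+By)=Y(z)+y$.

Since $\norm b_1\leqslant(D+2)\norm z_1$ and $\psi$ is Lipschitz, we may choose $\delta$, independently of $S$, so that $\alpha=(\int a)^{D-1}\geqslant1-\frac1{2D}$ whenever $\norm z_1\leqslant\delta$. As the ball is convex, it now suffices to show that, for every such $z$ and every $v\in L^1(S^*)$,
\begin{equation}\label{derivative}
\norm{Y(z+tv)-Y(z)}_1\leqslant\frac{4t}D\norm v_1+o(t)\qquad\text{as }t\searrow0.
\end{equation}

Let primes denote the quantities associated with $z+tv$. Then $w'-w=t(v-B\ell_1v)$. Also, $|b'-b|\leqslant t\beta$, where $\beta=H(v-B\ell_1v)+|\ell_1v|$ has norm at most $(D+2)\norm v_1$. We compute
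$$
q'=(q+t\,\ell_av)+t(1-\alpha)\ell_1v+(\ell_{a'}-\ell_a)w'.
$$
The second term has norm at most $\frac t{2D}\norm v_1$. For the third, note that $Hw'\leqslant b'\leqslant\min\{b,b'\}+t\beta$. By (\ref{two}), (\ref{log}) and dominated convergence, its norm is at most
$$
D\eta t\norm\beta_1+Dt\int\beta\,|a'-a|\leqslant\frac t{2D}\norm v_1+o(t).
$$
Consequently, $\norm{\varphi(q')-\varphi(q+t\,\ell_av)}_1\leqslant\frac{2t}D\norm v_1+o(t)$.

It remains to compare $\varphi(q+t\,\ell_av)$ with $\varphi(q)$. On $\{a=0\}$, the integral of their absolute difference is at most $\frac{2t}D\norm v_1$ by (\ref{two}). On $\{a>0\}$, we have $\dist(q,\Z)\leqslant b<\frac18$. So there the two functions agree unless $t|\ell_av|>\frac18$, and the integral is $o(t)$. This proves (\ref{derivative}).
\end{proof}

\begin{lemma}\label{gauge}
There is a Lipschitz map $\rho$ from the open $\frac\delta8$-ball of $\Lambda$ to $\Lambda$ such that $\rho(0)=0$, the value $\rho(x)$ does not depend on $x^{(0)}$, and
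$$
\rho(x+Ty)=\rho(x)+y
$$
whenever $y\in\Lambda$ and both $x$ and $x+Ty$ lie in the ball.
\end{lemma}

\begin{proof}
We first work in a fixed $L_k$. Let $Y$ denote any of the maps given by Lemma \ref{decoder} for the probability spaces $(\Omega_i,\F_k)$. For $x,f\in L_k$ with $\norm x\leqslant\frac\delta8$ and $\norm f\leqslant\frac\delta{2D}$, define $\Phi_x(f)$ by
$$
\Phi_x(f)^{(i)}=Y\big(x^{(i+1)}+Df^{(i+1)}\big),\qquad i\geqslant0.
$$
The arguments of $Y$ lie in its domain. Since $8^i\cdot\frac4D=\frac{8^{i+1}}{2D}$, we have
$$
\norm{\Phi_x(f)-\Phi_{x'}(f')}\leqslant\frac1{2D}\norm{x-x'}+\frac12\norm{f-f'}.
$$
As $\Phi_0(0)=0$, it follows that $\Phi_x$ is a contraction of the closed $\frac\delta{2D}$-ball of $L_k$. Its unique fixed point $F_k(x)$ is a $\frac1D$-Lipschitz function of $x$, does not depend on $x^{(0)}$, and vanishes for $x=0$.

Suppose that $y\in L_k$ is integer-valued and that also $\norm{x+Ty}\leqslant\frac\delta8$. Put $f=F_k(x)$. By Lemma \ref{expansion}, $\norm y\leqslant\frac\delta{4D}$, and so $\norm{f+y}\leqslant\frac\delta{2D}$. Moreover,
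$$
\Phi_{x+Ty}(f+y)^{(i)}=Y\big(x^{(i+1)}+Df^{(i+1)}+By^{(i)}\big)=f^{(i)}+y^{(i)}.
$$
By uniqueness, $F_k(x+Ty)=F_k(x)+y$.

Now set
$$
\rho(x)=R\Big(\big(F_{j+1}(\Delta_jx)\big)_{j\geqslant0}\Big).
$$
The $\Delta_j$ commute with $T$, preserve integrality and act on each layer separately. So the required properties follow from those of the $F_k$ and from Lemma \ref{rounding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $d$ is minimal. Suppose that $n|g|\leqslant\frac18$, and pick $x\in g$ with $n\tn x\leqslant\frac14$. Let $e$ be any representative of $ng$ with $\tn e\leqslant\frac14$. Then $nx-e=Ty$ for some $y\in\Lambda$, and $\tn{Ty}\leqslant\frac12$. By Lemma \ref{expansion}, the functions $y_j=\lfloor\Delta_jy/n+\frac12\rfloor\in L_{j+1}$ satisfy
$$
\norm{\Delta_jx-Ty_j}\leqslant10\norm{\Delta_je}/n.
$$
Also $\norm{y_j}\leqslant2\norm{\Delta_jy}$, so $y'=\sum_jy_j$ belongs to $\Lambda$. By (\ref{level}), $\tn{x-Ty'}\leqslant80\tn e/n$. Since $|ng|\leqslant\frac18$, the infimum of $\tn e$ over these $e$ is $|ng|$. Thus $n|g|\leqslant80|ng|$, and $d$ is minimal by Theorem \ref{rosendal}.

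(1) Let $\rho$ be as in Lemma \ref{gauge} and put $M=\rho^{-1}(0)$, with base point $0$. The maps $x\mapsto(x-T\rho(x),\rho(x))$ and $(x,y)\mapsto x+Ty$ are Lipschitz and mutually inverse near the base points. Hence $M\times\Lambda\approx_0\Lambda\approx L^1$.

Next, $\rho(x)$ does not depend on $x^{(0)}$, and $\tn\cdot$ is additive over the layers. So, with $N=\{x\in M\mid x^{(0)}=0\}$, we have $M\approx_0\Lambda(\Omega_0)\times N\approx L^1\times N$. By Lemma \ref{decomposition}, $M\approx_0L^1$.

Finally, for $|g|<\frac\delta8$, the element $s(g)=x-T\rho(x)$ does not depend on the choice of $x\in g$ with $\tn x<\frac\delta8$. Any two $g,h$ of length less than $\frac\delta{32}$ have such representatives at distance arbitrarily close to $|g-h|$. So $s$ is Lipschitz near $0$, where it is inverse to the restriction of the quotient map to $M$. Thus $G\approx_0M\approx_0L^1$.

(2) Let $\phi$ be a local homomorphism from $G$ to a Banach--Lie group with Lie algebra $\mathfrak h$. Commuting elements near the identity have commuting logarithms. Hence $\log\circ\,\phi$ is, near $0$, a local homomorphism into the additive group of $\mathfrak h$. We compose it with the quotient map $\Lambda\to G$.

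By the monodromy principle \cite[Chapter II, \S VII]{chevalley}, a local homomorphism on a connected, locally path-connected, simply connected group agrees near the identity with a continuous homomorphism. This applies to $\Lambda\approx L^1$ and yields a continuous homomorphism $\chi\colon\Lambda\to\mathfrak h$. As the quotient map is open, it suffices to show that $\chi=0$.

The homomorphism $\chi\circ T$ vanishes near $0$ and hence on the connected group $\Lambda$. Also, by writing $x$ as a sum of small elements as in the proof of Theorem \ref{global}, we find a $K$ with $\norm{\chi(x)}\leqslant K(\tn x+1)$ for all $x\in\Lambda$.

Let $y\in L_k$ be bounded, integer-valued and supported on one layer $\Omega_i$. View $B^ny$ as a function supported on $\Omega_{i+n}$. Then $Ty=By-Dy$ and, by induction, $B^ny-D^ny\in T\Lambda$. By (\ref{level}),
$$
\tn{B^ny}\leqslant2^{k+2}\,8^{i+n}\norm{B^ny}_2=2^{k+2}\,8^i\,80^n\norm y_2.
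$$
Therefore $100^n\norm{\chi(y)}=\norm{\chi(B^ny)}=O(80^n)$, and so $\chi(y)=0$. These $y$ generate a dense subgroup of $\Lambda$, because $P_kx\to x$ in $X$ and the two norms are equivalent on each $L_k$. Hence $\chi=0$.

(3) Let $\gamma\colon\R\to G$ be a continuous homomorphism, and let $U$ be as in Theorem \ref{rosendal}(2). Take any $t>0$ with $\gamma([0,16t])\subseteq U$. Then $|\gamma(t/n)|\leqslant\frac1{16n}$ for all $n$, so we may pick $x_n\in\gamma(t/n)$ with $\tn{x_n}\leqslant\frac1{8n}$. Write $x_1-nx_n=Ty_n$ with $y_n\in\Lambda$. By (\ref{closed}), $\tn{y_n}\leqslant1$.

As $x_n$ is integer-valued, its support has measure at most $\frac1{8n}$. So $Ty_n\to x_1$ in measure. Now,
$$
Dy_n^{(0)}=-(Ty_n)^{(0)},\qquad Dy_n^{(i+1)}=By_n^{(i)}-(Ty_n)^{(i+1)},
$$
and $B$ is continuous for convergence in measure. By induction on $i$, the $y_n$ thus converge in measure on every layer to an integer-valued function $y$. The $\Delta_jy_n$ converge to $\Delta_jy$ in the same sense. By Fatou's lemma, $y\in\Lambda$, and we have $Ty=x_1$. Hence $\gamma(t)=0$ for all small $t>0$, and $\gamma$ is trivial.

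The last assertion follows, since local homomorphisms on $\R$ extend to $\R$ and the exponential map of a Banach--Lie group is a local homeomorphism at $0$.
\end{proof}

We come to the existence of minimal metrics. Condition (\ref{trap}) is modelled on the estimate for escape norms of products that Gleason's lemmas provide in locally compact groups without small subgroups (see \cite{tao}).

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose that $d$ is minimal, and let $O$ be as in Theorem \ref{rosendal}(2). Then $d(g,1)\leqslant1/n$ on $O_n$, so the group is uniformly NSS. Given $U$, choose $p$ so that $U$ contains the closed ball of radius $1/p$, and an identity neighbourhood $V$ with $V^p\subseteq O$. Then $V_n\subseteq O_{pn}$, whence $d(g,1)\leqslant\frac1{pn}$ on $V_n$. So (\ref{trap}) follows from the triangle inequality.

Conversely, suppose that the $U_n$ form a neighbourhood basis and that $V$ satisfies (\ref{trap}). We may assume that $V$ is symmetric and open. Let $\lambda(g)$ be the infimum of $1$ and of all sums $\sum_i1/n_i$ with $g\in V_{n_1}\cdots V_{n_k}$. Then $\lambda$ is symmetric and subadditive, and $\lambda\leqslant1/n$ on the identity neighbourhood $V_n$. If $\lambda(g)<1/n$, then $\lambda(g^l)<1$ for $l\leqslant n$, and so $g\in U_n$ by (\ref{trap}). Thus $d(g,h)=\lambda(g^{-1}h)$ is a compatible left-invariant metric. It satisfies Theorem \ref{rosendal}(2) with the neighbourhood $V$.
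\end{proof}

\begin{proof}[Proof of Corollary \ref{borel}]
The Effros Borel structure is generated by the sets $\{H\mid H\cap O=\emptyset\}$ for open $O\subseteq\Gamma$. An open set $O\subseteq\Gamma^k$ is a countable union of open boxes, so the condition $H^k\cap O=\emptyset$ is also Borel.

Let $U$, $V$ and $Z$ range over a countable basis of open identity neighbourhoods in $\Gamma$. By Theorem \ref{existence}, a closed subgroup $H$ has a minimal metric if and only if the following both hold.
\begin{itemize}
\item There is a $U$ such that, for every $Z$, some $U_n\setminus\overline Z$ is disjoint from $H$.
\item For every $Z$, there is a $V$ such that, whenever $\sum_{i=1}^k1/n_i\leqslant1$, the set $H^k$ is disjoint from
$$
\big\{(g_1,\ldots,g_k)\in V_{n_1}\times\cdots\times V_{n_k}\mid g_1\cdots g_k\notin\overline Z\big\}.
$$
\end{itemize}
The sets to be avoided are open and all quantifiers are countable.
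\end{proof}

Theorems \ref{main} and \ref{global} show that the hypothesis on squares in the one-parameter subgroup theorem of \cite{minimal} cannot be replaced by the assumption that the group is a Lipschitz Banach manifold. Whether that hypothesis is enough to produce a Lie structure, we have not been able to decide.

\begin{prob}\label{open}
Let $G$ be a completely metrisable group with a minimal metric. Assume that the closure of $\{g^2\mid g\in V\}$ is an identity neighbourhood whenever $V$ is. Must $G$ be a Banach--Lie group?
\end{prob}

\end{document}
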